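# A short proof of the Ross–Witt Nyström theorem on canonical tubular neighbourhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross and Witt Nyström solved the homogeneous complex Monge–Ampère equation near a complex submanifold of a Kähler manifold, on the deformation to the normal cone, and deduced the existence of canonical tubular neighbourhoods. We give a short, self-contained proof. The holomorphic discs come from inverting a map whose derivative is the identity. They are smooth because of the circle symmetry. One application of the maximum principle shows that they solve the equation.

## 1. The theorem, earlier work, and what is new

Let $(X,\omega)$ be a Kähler manifold of dimension $n$, and let $Y$ be a closed complex submanifold of positive codimension. Neither need be compact. Let $p:N\to Y$ be the normal bundle, and identify $Y$ with its zero section. Let $D$ be the closed unit disc, and put $dd^c=i\partial\bar\partial$.

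The deformation to the normal cone is the blow-up of $X\times D$ along $Y\times\{0\}$. Removing the proper transform of $X\times\{0\}$ leaves the open set
$$M=N\sqcup\big(X\times(D\setminus\{0\})\big),$$
with projections $\pi:M\to X$ and $\tau:M\to D$. It contains the proper transform $\mathcal Y$ of $Y\times D$, which is the union of the proper transforms $D_y$ of the discs $\{y\}\times D$. An element $\lambda\in S^1$ acts on $M$ by $(x,\tau)\mapsto(x,\bar\lambda\tau)$, and on $N$ by multiplication by $\lambda$.

"Invariant" refers to this action, and "smooth" means smooth up to $|\tau|=1$. For $V\subset M$, we write $V_\tau$ for the fibre over $\tau$.

A **solution** is an invariant open set $V\subset M$ with a smooth, closed, invariant, real $(1,1)$-form $\Omega$ such that
$$\Omega^{n+1}=0,\qquad \Omega|_{V_\tau}>0\ \ (\tau\in D),\qquad \Omega|_{V_\tau}=\pi^*\omega|_{V_\tau}\ \ (\tau\in S^1).$$
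A **potential** for it is a smooth invariant real function $\Phi$ on $V$ that vanishes over $S^1$ and satisfies $\Omega=\pi^*\omega+dd^c\Phi$.

**Theorem A** ([RW, Theorem 1.2]).

1. There is a solution $(V,\Omega)$ with $V\supset\mathcal Y$ that has a unique potential.
2. Any two solutions whose domains contain $D_y$ agree near $D_y$. In particular, the germ of $\Omega$ along $\mathcal Y$ is unique.
3. If $Y$ is compact, there is a canonical choice of $(V,\Omega)$, namely the largest *tube* in the sense of §5.

**Theorem B** ([RW, Theorem 1.1]). There are an invariant neighbourhood $U$ of $Y$ in $N$ and a diffeomorphism $T$ of $U$ onto a neighbourhood of $Y$ in $X$, with $T|_Y=\mathrm{id}$, such that:

1. $T^*\omega$ is an invariant Kähler form.
2. For $v\in U$, the loop $\lambda\mapsto T(\lambda v)$ extends to a holomorphic disc $F_v:D\to X$ with $F_v(0)=p(v)$, and the class of $\partial_\tau F_v(0)$ in $N$ is $v$.

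The germ of $T$ at $y\in Y$ depends only on the germ of $(X,Y,\omega)$ at $y$. If $Y$ is compact, there is a canonical choice of $(U,T)$.

### Earlier work

The only earlier proof I know is that of Ross and Witt Nyström [RW]. Its main step, existence near one disc $D_y$, rests on the theory of Semmes [S] and Donaldson [D]. Boundary data are encoded as Lagrangian submanifolds of a holomorphic symplectic bundle. A family of attached discs is obtained from the deformation theory of superregular discs. Donaldson's correspondence then turns this family into a solution.

Chen, Feldman and Hu [CFH] and Yao [Y1, Y2] give detailed local versions of that theory, with estimates, for small boundary data without symmetry. They solve families of Riemann–Hilbert problems. Yao observes a loss of Hölder regularity in the parameters, and handles it with BMO estimates and a Nash–Moser theorem.

### What is new

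The theorems are those of [RW]. The contribution here is the proof of local existence in §2, which replaces each of the three imported ingredients by a direct argument.

| Step | In [RW], through [D] | Here |
|---|---|---|
| The discs exist | Fredholm theory and superregularity | Invert the map (2), whose derivative is the identity |
| They are smooth | Elliptic boundary regularity | The symmetry (3) |
| They give a solution | The Semmes–Donaldson correspondence | The inequality (4) |

Several ideas are borrowed. The boundary condition on the discs, and harmonic extension along them, come from Lempert [L], Semmes and Donaldson. Supporting functions along discs also go back to [L]. Yao uses the affine part of our function $u_a$ below to compare an already constructed solution with the Perron envelope. We keep the quadratic term, and the resulting inequality proves both the equation and fibrewise positivity.

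Sections 3–5 follow the outline of [RW] in shorter form, and are included so that nothing is quoted from it. The foliation in Lemma 2 is that of Bedford and Kalka [BK]. The comparison in Lemma 3 and the canonical choice in §5 are due to [RW]. Only textbook results are used without proof.

## 2. Local existence

Fix $y\in Y$. Choose coordinates $z=(z',z'')$, ranging over a ball $B_0$ centred at $y$, in which
$$Y=\{z'=0\},\qquad \omega=dd^c\phi,\qquad \phi(z)=|z|^2+O(|z|^3).$$
To get them, start from any coordinates with $Y=\{z'=0\}$ and any local Kähler potential. Pass linearly to a basis that is orthonormal at $y$ and whose last vectors span $T_yY$. Then subtract the pluriharmonic Taylor terms of degree at most two. Shrink $B_0$ so that $\phi-\frac12|z|^2$ is convex.

Write $\tau\cdot z=(\tau z',z'')$. The standard blow-up chart identifies $B_0\times D$ with a neighbourhood of $D_y=\{0\}\times D$ in $M$. In this chart
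$$\pi(z,\tau)=\tau\cdot z,\qquad \lambda(z,\tau)=(\lambda\cdot z,\bar\lambda\tau),\qquad \mathcal Y=\{z'=0\},$$
and $(z,0)$ is the normal vector $z'$ at the point $(0,z'')$.

**Proposition 1.** *There is a solution with a potential on a neighbourhood of $D_y$.*

*Proof.* For $\tau\in S^1$ put $\phi_\tau(z)=\phi(\tau\cdot z)$. Let $\nabla=(\partial/\partial\bar z_j)_j$ and $\langle v,w\rangle=\sum v_j\bar w_j$. Since $z\mapsto\tau\cdot z$ is unitary, we have $\nabla\phi_\tau(z)=z+O(|z|^2)$, and convexity gives
$$\phi_\tau(w)\ \ge\ \phi_\tau(z)+2\operatorname{Re}\langle w-z,\nabla\phi_\tau(z)\rangle+\tfrac12|w-z|^2\qquad(z,w\in B_0).\tag{1}$$

**Step 1: the discs.** Let $\mathcal A$ be the Hilbert space of series $f=\sum_{k\ge0}c_k\tau^k$, with $c_k\in\mathbb C^n$ and $\|f\|^2=\sum(1+k^2)|c_k|^2<\infty$. Its elements are continuous on $D$ and holomorphic inside. It is a closed subspace of the Sobolev space $W^{1,2}(S^1,\mathbb C^n)$. Let $P$ be the orthogonal projection onto the Fourier modes $k\ge1$. For small $f\in\mathcal A$ define
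$$G(f)=f(0)+P\big[\nabla\phi_\tau(f(\tau))\big]\in\mathcal A.\tag{2}$$

The map $G$ is smooth, because substitution $f\mapsto Q(\tau,f(\tau))$ into a smooth function $Q$ is smooth on $W^{1,2}(S^1)$. We recall the reason. The space $W^{1,2}(S^1)$ is a Banach algebra embedded in $C^0$, and substitution maps are locally bounded by the chain rule. Taylor's formula gives
$$Q(\tau,z+w)=Q(\tau,z)+d_zQ(\tau,z)w+Q_2(\tau,z,w)(w,w)$$
with $Q_2$ smooth. So substitution is differentiable, and its derivative is multiplication by $d_zQ(\tau,f(\tau))$. This is again a substitution, so induction applies.

Now $G(0)=0$ and $dG_0(f)=f(0)+Pf=f$. By the inverse function theorem, $G$ maps a small ball about $0$ diffeomorphically onto a neighbourhood of $0$. For $a$ in a small ball $B\subset\mathbb C^n$ about $0$, regarded as a constant function, put
$$f_a=G^{-1}(a).$$
Then $f_a(0)=a$ and $f_a(D)\subset B_0$. Moreover $\nabla\phi_\tau(f_a(\tau))$ has no positive Fourier modes. It therefore extends to a function $g_a$ that is continuous on $D$ and antiholomorphic inside.

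**Step 2: smoothness.** The isometries $f(\tau)\mapsto\lambda\cdot f(\lambda\tau)$ of $\mathcal A$ commute with $G$, because $(\nabla\phi_\tau)(\lambda\cdot z)=\lambda\cdot\nabla\phi_{\lambda\tau}(z)$. Hence
$$f_{\lambda\cdot a}(\tau)=\lambda\cdot f_a(\lambda\tau)\qquad(\lambda\in S^1).\tag{3}$$
In particular $f_a(\lambda)=\bar\lambda\cdot f_{\lambda\cdot a}(1)$. Evaluation at $1$ is a bounded linear map on $\mathcal A$, so $a\mapsto f_a(1)$ is smooth. Thus $f_a(\lambda)$ is smooth on $B\times S^1$.

The harmonic extension in $\tau$ of a smooth function on $B\times S^1$ is smooth on $B\times D$, since its Fourier coefficients and all their $a$-derivatives decay rapidly, locally uniformly in $a$. So $f_a(\tau)$ is smooth on $B\times D$, and so is
$$h_a(\tau):=\text{the harmonic extension to $D$ of }\ \phi_\tau(f_a(\tau)).$$

Since $dG_0=\mathrm{id}$, the derivative $d_af_a(\tau)$ at $a=0$ is the identity for every $\tau$. Shrink $B$ so that $\|d_af_a(\tau)-\mathrm{id}\|\le\frac12$ on $B\times D$. Then $(a,\tau)\mapsto(f_a(\tau),\tau)$ is a diffeomorphism onto an open neighbourhood $V$ of $D_y$. Define a smooth function $u$ on $V$ by
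$$u(f_a(\tau),\tau)=h_a(\tau).$$
By (3) we have $h_{\lambda\cdot a}(\tau)=h_a(\lambda\tau)$, and both $V$ and $u$ are invariant. Over $S^1$ we have $u=\phi\circ\pi$.

**Step 3: the equation.** Fix $a\in B$. We claim that on $V$
$$u(z,\tau)\ \ge\ u_a(z,\tau):=h_a(\tau)+2\operatorname{Re}\langle z-f_a(\tau),g_a(\tau)\rangle+\tfrac12|z-f_a(\tau)|^2.\tag{4}$$
The first two terms of $u_a$ are pluriharmonic and the third is plurisubharmonic. So on the graph of any $f_b$, the function $u_a$ is subharmonic, while $u=h_b$ is harmonic. On the boundary of this graph, (4) is exactly (1). The graphs cover $V$, so the maximum principle proves the claim.

Equality holds in (4) on the graph of $f_a$. Thus $u-u_a$ has a minimum at every point of that graph, and at these points
$$\Omega:=dd^cu\ \ge\ \tfrac12\,dd^c|z-f_a(\tau)|^2.$$
This holds first for $|\tau|<1$, and then for $|\tau|=1$ by continuity. Since $a$ is arbitrary, $\Omega$ is semipositive on $V$ and positive on every fibre. Its restriction to the graph of $f_a$ is $dd^ch_a=0$, so it is nowhere positive definite. Therefore $\Omega^{n+1}=0$, and $(V,\Omega)$ is a solution with potential $\Phi=u-\phi\circ\pi$. ∎

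## 3. Leaves and uniqueness

A **leaf** of a solution $(V,\Omega)$ is a smooth section $s:D\to V$ of $\tau$, holomorphic inside, with $s^*\Omega=0$. We identify a leaf with its image. The graphs of the $f_a$ are examples.

**Lemma 2.** *Let $(V,\Omega)$ be a solution. Then $\Omega\ge0$. There are an invariant open set $U\subset V_0$ and a smooth open embedding $\Psi:U\times D\to V$, with $\Psi(v,0)=v$, such that the leaves are exactly the maps $\Psi(v,\cdot)$, and*
$$\Psi^*\Omega=\mathrm{pr}_1^*(\Omega|_{V_0}),\qquad \Psi(\lambda v,\bar\lambda\tau)=\lambda\Psi(v,\tau).\tag{5}$$
*Every disc $D_y$ contained in $V$ is a leaf.*

*Proof.* At each point, $\Omega$ is degenerate and is positive on the hyperplane $\ker d\tau$. So $\Omega\ge0$, and its kernel $K$ is a smooth complex line field that $d\tau$ maps isomorphically onto $\mathbb C$.

Given $(v,\tau)\in V_0\times D$, lift the segment $t\mapsto t\tau$, $0\le t\le1$, to a path tangent to $K$ starting at $v$. When the lift exists, call its endpoint $\Psi(v,\tau)$. By ODE theory, $\Psi$ is smooth on an open set $O\subset V_0\times D$. It is an open embedding, because lifting the reversed segment gives a smooth inverse. It is equivariant because $K$ is invariant.

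The homotopy $\Psi_t(v,\tau)=\Psi(v,t\tau)$ has velocity in $K$, and $d\Omega=0$. By Cartan's formula, $\Psi_t^*\Omega$ is independent of $t$. This proves (5) on $O$. It follows that $\Psi(v,\cdot)$ is tangent to $K$, and hence holomorphic. Conversely, any leaf $s$ is tangent to $K$ because $\Omega\geq 0$, so $s=\Psi(s(0),\cdot)$. Take $U=\{v:\{v\}\times D\subset O\}$, which is open because $D$ is compact.

Finally, suppose $D_y\subset V$. The point $y\in N$ is fixed by $S^1$. So $\Psi(y,\cdot)$ is defined on a disc centred at $0$, and there $\pi\Psi(y,\cdot)$ is holomorphic and rotation invariant, hence constant. Thus the lifts starting at $y$ stay in the compact set $D_y$, and so exist for all $t\le1$. Hence $D_y$ is a leaf. ∎

**Lemma 3.** *If two solutions $(V,\Omega)$ and $(\tilde V,\tilde\Omega)$ with potentials $\Phi$ and $\tilde\Phi$ have a common leaf $L$, then $\Phi=\tilde\Phi$ near $L$.*

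*Proof.* By Lemma 2, the leaves of $(V\cap\tilde V,\Omega)$ fill a neighbourhood of $L$. On each of them, $\tilde\Phi-\Phi$ has zero boundary values and satisfies $dd^c(\tilde\Phi-\Phi)=\tilde\Omega\ge0$. So $\tilde\Phi\le\Phi$ near $L$. Exchanging the two solutions gives equality. ∎

**Proof of Theorem A(2).** By Lemmas 2 and 3, it suffices to show that any solution defined near $D_y$ has a potential near $D_y$. In the chart of §2, the $dd^c$-lemma gives a smooth real $u$ with $dd^cu=\Omega$ on $B\times D$, for a small ball $B$. Average $u$ over $S^1$. Since $dd^cu(\cdot,1)=\omega$, the function
$$\Phi(z,\tau)=u(z,\tau)-u(\tau\cdot z,1)$$
is a potential. ∎

The usual proof of the $dd^c$-lemma does give smoothness up to $|\tau|=1$. By the Poincaré lemma, $\Omega=d(\beta+\bar\beta)$ with $\beta$ a smooth $\bar\partial$-closed $(0,1)$-form. Extend its $d\bar\tau$-coefficient smoothly, with compact support in $\tau\in\mathbb C$, and remove that term by a Cauchy transform in $\tau$. What remains is holomorphic in $\tau$. Dolbeault's Cauchy transforms in the variables $z_j$ preserve holomorphy and smoothness in $\tau$. After shrinking $B$, we get $\beta=\bar\partial w$ with $w$ smooth, and we take $u=2\operatorname{Im}w$.

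## 4. Gluing, and the tubular neighbourhood

Call a solution **complete** if it has a potential, $V$ is the union of its leaves, $Y\subset V_0$, and $\sigma V_0\subset V_0$ for all $\sigma\in D$.

**Proof of Theorem A(1).** For each $y\in Y$, restrict the solution of Proposition 1 to a product $V^y=B^y\times D$ in its chart, where $B^y$ is a small ball about $0$. Call its potential $\Phi^y$. Each $V^y$ meets $\mathcal Y$ in a union of whole discs $D_x$. So, by Lemmas 2 and 3, any two of these potentials agree near every point of $\mathcal Y$ where both are defined.

Choose a locally finite cover of $\bigcup_yV^y$ by open sets $A_i\Subset V^{y_i}$. Replace each $A_i$ by $S^1A_i$, which preserves these properties because $S^1$ is compact. Let $V$ be the interior of the set of points $m\in\bigcup A_i$ at which all the values $\Phi^{y_i}(m)$ with $m\in A_i$ coincide. This set is invariant. It contains $\mathcal Y$, because a small neighbourhood of $m\in\mathcal Y$ meets only the finitely many $A_i$ with $m\in\overline{A_i}$, and their potentials agree near $m$. The common value $\Phi$ is the potential of a solution on $V$.

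Take $U$ and $\Psi$ from Lemma 2. The set $\{v:\sigma v\in U\text{ for all }\sigma\in D\}$ is open and contains $Y$. The leaves through it form a complete solution. Its potential is unique by Lemma 3. ∎

**Proof of Theorem B.** Take a complete solution, so that $U=V_0$, and put
$$T(v)=\pi\Psi(v,1),\qquad F_v(\tau)=\pi\Psi(v,\tau).$$
By Lemma 2, $T$ is a diffeomorphism onto the open set $V_1\subset X$. It fixes $Y$ because each $D_y$ is a leaf. The first identity in (5) gives $T^*\omega=\Omega|_{V_0}$, which is invariant and Kähler. The second gives $T(\lambda v)=F_v(\lambda)$.

Near $\tau=0$, write $\Psi(v,\tau)=(z(\tau),\tau)$ in blow-up coordinates. Then $F_v(\tau)=(\tau z'(\tau),z''(\tau))$, where primes denote components as before. Hence $F_v(0)=p(v)$, and the normal component of $\partial_\tau F_v(0)$ is $z'(0)$, which represents $v$.

The germ of $T$ at $y$ is determined by the germ of $\Omega$ along $D_y$. By Theorem A(2), it therefore depends only on the germ of $(X,Y,\omega)$ at $y$. Explicitly, $T(a)=f_a(1)$ in the coordinates of §2. For compact $Y$, the canonical $(U,T)$ comes from the canonical complete solution constructed next. ∎

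## 5. The canonical choice

**Proof of Theorem A(3).** Let $Y$ be compact. For a complete solution, define
$$H(v)=\frac{d}{dt}\Big|_{t=0}\Phi(e^{t/2}v)\qquad(v\in V_0).$$
The form $\pi^*\omega$ vanishes on the fibres of $N$. So for $v\notin Y$, the radial function $\sigma\mapsto\Phi(\sigma v)$ has positive Laplacian, and is therefore strictly convex in $\log|\sigma|$. Thus $H$ vanishes on $Y$ and increases strictly along rays.

Call a complete solution a **tube of radius $r\in(0,\infty]$** if $H<r$ and $\{H\le s\}$ is compact for every $s<r$. Tubes exist. Indeed, given a complete solution, choose $\varepsilon>0$ with $\{|v|\le\varepsilon\}\subset V_0$, and put $r=\min_{|v|=\varepsilon}H>0$. Then $\{H<r\}\subset\{|v|<\varepsilon\}$, and the leaves through $\{H<r\}$ form a tube.

Now consider two complete solutions $V$ and $\tilde V$. The set of $v\in V_0\cap\tilde V_0$ through which they have the same leaf contains $Y$. It is relatively closed by continuity, and open by Lemma 3. Every point of $V_0\cap\tilde V_0$ is joined to $Y$ by a segment in $V_0\cap\tilde V_0$, so this set is all of $V_0\cap\tilde V_0$. By Lemma 3 again,
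$$\Phi=\tilde\Phi\ \text{ on the common leaves through }V_0\cap\tilde V_0,\qquad H=\tilde H\ \text{ on }V_0\cap\tilde V_0.\tag{6}$$

Suppose both are tubes of radius greater than $s$, and let $H(v)\le s$. By (6), the segment $\{tv:0\le t\le1\}$ meets the open set $\tilde V_0$ and the compact set $\{\tilde H\le s\}$ in the same nonempty subset. By connectedness, this subset is the whole segment. By symmetry, $\{H\le s\}=\{\tilde H\le s\}$.

It follows that tubes are nested according to their radii, and by (6) their potentials agree. The union of all tubes is therefore a tube, whose radius is the supremum of their radii. This largest tube involves no choices. ∎

Up to normalisation, $H$ is the restriction to $V_0$ of the Hamiltonian of [RW], whose canonical solution is defined as the same union of sublevel sets. So the largest tube is their $(V_{\mathrm{can}},\Omega_{\mathrm{can}})$.
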